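# Sharp stability for a time-dependent coefficient in a parabolic equation from the flux at one boundary point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choulli and Kian proved that the coefficient $\sigma(t)$ in $\partial_tu-\Delta u+\sigma(t)f(x)u=0$ depends in a Lipschitz way on the time derivative of the Neumann data on the whole boundary, provided $fu$ never vanishes at some boundary point. We prove a two-sided estimate that uses the flux at one point and holds for bounded measurable $\sigma$, also for semilinear equations. Under their hypothesis exactly half a time derivative is needed. We also allow $f$ to vanish to any finite order at the observation point, or to be supported away from the boundary. For undifferentiated data we obtain the optimal Hölder and logarithmic rates.

## 1. Introduction

### 1.1. Setting

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded $C^2$ domain with outer unit normal $\nu$. Put $Q=\Omega\times(0,T)$ and $\Sigma=\partial\Omega\times(0,T)$. Consider
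$$\partial_tu-\Delta u=f(x)F(x,t,\sigma(t),u)\ \text{ in }Q,\qquad u|_\Sigma=g,\qquad u(\cdot,0)=h. \tag{1}$$
We assume throughout that:

- $f\in L^\infty(\Omega)$, extended by zero outside $\Omega$;
- $g$ and $h$ are the traces of a function $G$ on $\overline Q$ that is $C^2$ in $x$ and $C^1$ in $t$;
- $F$ and its derivatives $F_\sigma,F_u$ are locally Lipschitz on $\overline Q\times\mathbb R^2$.

The *linear equation* is the case $F=-\sigma u$. The inverse problem is nonlinear in that case too.

Let $u_1,u_2$ be bounded weak solutions with coefficients $\sigma_1,\sigma_2$, where $\|\sigma_j\|_\infty\le M$ and $\|u_j\|_\infty\le M'$. For the linear equation, existence and the second bound follow from the first bound. Fix $x_0\in\partial\Omega$ and write
$$\sigma=\sigma_1-\sigma_2,\qquad w=u_1-u_2,\qquad m(t)=-\partial_\nu w(x_0,t).$$
Constants $C,c>0$ depend only on the data, on $M,M'$, and on the constants in the hypotheses.

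### 1.2. Previous results

For the linear equation, Choulli and Kian [1] proved
$$\|\sigma\|_{L^\infty(0,T)}\le C\|\partial_t\partial_\nu w\|_{L^\infty(\Sigma)}. \tag{2}$$
They assume that $f\in C^2(\overline\Omega)$, that $\sigma_1,\sigma_2$ lie in a ball of $C^1[0,T]$, and that
$$f(x_0)g(x_0,t)\ne0\quad\text{for all }t\in[0,T]. \tag{H2}$$
They also proved a semilinear version, which corresponds to $f=1$ in (1).

Fujishiro and Kian [2] obtained two-sided estimates for bounded $\sigma$ in time-fractional equations with $n\le3$, and noted that their method applies to parabolic equations. They observe the value of $u$ at a point where $fu\neq0$. Cen, Shin and Zhou [3] recover a purely time-dependent potential from a point value of $u$. Cen, Jin, Kian and Zhou [4] recover a potential $q(t,x')$ in a cylinder from the flux on a whole face. Their potential is independent of the axial variable, and their Lipschitz estimate uses a full time derivative of the flux.

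Degenerate or remote observation has been studied for the *linear source problem* with source $\sigma(t)f(x)$, where the data are a convolution of $\sigma$ with a fixed kernel. See [5] for logarithmic stability in one dimension, [6] for estimates when $\sigma$ has finitely many sign changes, and [7] for finite-order degeneracy in a space-fractional equation. The coefficient problem has no such convolution structure.

To our knowledge, (2) is still the best result for (1) with flux data in a general domain, and no stability estimate is known for it without (H2).

### 1.3. Hypotheses

We assume one of two conditions on $f$. Each defines a point $y_0$, a distance $d$ and an order $\beta$. In both, $\theta\in(0,1]$ is fixed.

**(B) Boundary contact.** There are $\kappa\ge0$ and $a\in L^\infty(S^{n-1})$ such that
$$f(x_0+r\omega)=r^\kappa a(\omega)+O(r^{\kappa+\theta})\ \text{ in }\Omega,\qquad \int_{\omega\cdot\nu(x_0)<0}a(\omega)\,|\omega\cdot\nu(x_0)|\,d\omega\ne0 .$$
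Set $y_0=x_0$, $d=0$ and $\beta=(1+\kappa)/2$.

**(I) Remote support.** There is $y_0\in\Omega$ such that the segment $[y_0,x_0)$ lies in $\Omega$ and $(x_0-y_0)\cdot\nu(x_0)>0$. With $d=|x_0-y_0|$,
$$|y-x_0|\ge d+c|y-y_0|^{1/\theta}\quad\text{on }\operatorname{supp}f.$$
Moreover, for some $\ell>0$ and $c_f\neq0$, as $s\downarrow0$,
$$\int_{B(x_0,d+s)}f=c_fs^\ell+O(s^{\ell+\theta}),\qquad \int_{B(x_0,d+s)}|f|=O(s^\ell).$$
Set $\beta=\ell/2-(n-1)/4$.

We also use the following condition.

**(N)** $|F_\sigma(y_0,t,s,u_1(y_0,t))|\ge c_0>0$ for $t\in[0,T]$ and $|s|\le M$.

For the linear equation, (N) says $|u_1(y_0,t)|\ge c_0$. In case (I) this holds uniformly in $\sigma_1$ whenever $g,h\ge0$ and $h(y_0)>0$, by the comparison at the start of Section 6. The hypotheses of both theorems of [1] imply (B) with $\kappa=0$, and (N).

### 1.4. Results

Let $I^\alpha\varphi(t)=\Gamma(\alpha)^{-1}\int_0^t(t-s)^{\alpha-1}\varphi(s)\,ds$, and let $\partial_t^\alpha$ be the inverse of $I^\alpha$. Let $k$ be the function on $(0,\infty)$ with Laplace transform
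$$\hat k(\tau)=\tau^{-\beta}e^{-d\sqrt\tau}.$$
Since $\hat k$ does not decay exponentially, $0\in\operatorname{supp}k$. By Titchmarsh's theorem, $\psi\mapsto k*\psi$ is injective on $L^1(0,T)$. Denote its inverse by $\mathcal D$. Thus $\mathcal D=\partial_t^\beta$ if $d=0$, and symbolically $\mathcal D=\partial_t^\beta e^{d\sqrt{\partial_t}}$ in general.

**Theorem 1.** Assume (B) or (I), and (N). Then $\mathcal Dm$ exists and is bounded. For all $1\le p\le\infty$ and $0<t\le T$,
$$C^{-1}\|\sigma_1-\sigma_2\|_{L^p(0,t)}\le\|\mathcal Dm\|_{L^p(0,t)}\le C\|\sigma_1-\sigma_2\|_{L^p(0,t)}. \tag{3}$$
Only the first inequality needs (N).

Under the hypotheses of [1] we have $\mathcal Dm=\partial_t^{1/2}m$, which equals $I^{1/2}m'$ when $m'$ is bounded. So (3) implies both theorems of [1]. It uses one point instead of $\partial\Omega$, half a derivative instead of one, and no bound on $\sigma_j'$.

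The number of derivatives cannot be lowered, even with data on the whole boundary. Below, the norm of a derivative is $+\infty$ if that derivative is not a bounded function.

**Corollary 2.** Consider the linear equation with $\partial\Omega$ smooth, $f\in C^\infty(\overline\Omega)$, and $g$ without zeros on $\overline\Sigma$. Let $\kappa$ be the least integer with $\partial_\nu^\kappa f\not\equiv0$ on $\partial\Omega$, or $\kappa=\infty$ if there is none. For $s>0$, the estimate
$$\|\sigma\|_\infty\le C\sup_{x\in\partial\Omega}\|\partial_t^s\partial_\nu w(x,\cdot)\|_\infty$$
holds on the ball of radius $M$ of $C^1[0,T]$ if and only if $s\ge(1+\kappa)/2$. In particular, it holds with $s=1$, as in (2), if and only if $f$ and $\partial_\nu f$ do not both vanish identically on $\partial\Omega$.

The next result uses the data without any differentiation.

**Theorem 3.** In Theorem 1 assume also $\|\sigma_j'\|_\infty\le M$. Put $\varepsilon=\|m\|_{L^\infty(0,T)}$.

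(a) Under (B), $\|\sigma\|_{L^\infty(0,T)}\le C\varepsilon^{2/(3+\kappa)}$.

(b) Under (I), for small $\varepsilon$ and every $T'\in(0,T)$,
$$\|\sigma\|_{L^\infty(0,T)}\le C|\log\varepsilon|^{-1},\qquad \|\sigma\|_{L^\infty(0,T')}\le C_{T'}|\log\varepsilon|^{-2}.$$

(c) For the linear equation all three rates are optimal. For each of them, the reverse inequality holds with a positive constant along a sequence of smooth admissible pairs with $\varepsilon\to0$.

Theorem 1 relaxes the condition on $f$ in (H2). For nonnegative data one can instead drop the condition on $g$.

**Theorem 4.** Consider the linear equation with $f\in C^2(\overline\Omega)$ and $f(x_0)\ne0$. Let $g,h\ge0$ and $(h(x_0),\partial_\nu h(x_0))\ne(0,0)$. If $\sigma_1,\sigma_2$ are Lipschitz, then
$$\|\sigma\|_{L^\infty(0,T)}\le C\|m'\|_{L^\infty(0,T)},$$
with $C$ independent of their Lipschitz constants. The zero set of $g(x_0,\cdot)$ is arbitrary.

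Finally, (I) covers inclusions of any shape.

**Proposition 5.** Let $D\Subset\Omega$ be a nonempty open set with $C^3$ boundary. Let $f=f_1\operatorname{dist}(\cdot,\partial D)^\kappa\mathbf 1_D$, where $\kappa\ge0$ and $f_1$ is Lipschitz without zeros on $\partial D$. Then (I) holds at some $x_0\in\partial\Omega$, with $\beta=(1+\kappa)/2$. If $\Omega$ and $D$ are convex, it holds at every $x_0$.

Some non-cancellation condition on $f$ is necessary. Suppose that $\Omega,g,h$ are invariant under a reflection fixing $x_0$, and that $f$ is odd. Then $\sigma_1$ and $-\sigma_1$ give the same flux at $x_0$ in the linear equation. We do not settle uniqueness when $f$ vanishes to infinite order at $y_0$.

**Method and credit.** The key step is Proposition 9. It expands the flux of the Dirichlet resolvent in a complex sector, in operator norm and with no loss in the exponential factor. This lets us factor $k$ out of the nonlinear problem exactly.

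The final reduction to a Volterra inequality is as in [1, 2]. Lemma 7 is a form of the Kirchhoff approximation; boundary integral equations with a large parameter are used similarly in the enclosure method [8]. Theorem 3(b) uses mollification, as for the sideways heat equation [9]. The dimension count in Theorem 3(c) is in the spirit of [10] and of the use of Borsuk's theorem for $n$-widths.

## 2. Preliminaries

Let $X$ and $Y$ be the Hölder spaces $C^{0,1/2}(\overline\Omega)$ and $C^{1,1/2}(\overline\Omega)$. Suppose that $\partial_tv-\Delta v=H\in L^\infty(Q)$ with zero initial and boundary values. Then $v\in C([0,T];Y)$ and, for $s\le t$,
$$\|v(t)\|_Y\le C\,I^{1/4}\big(\|H(\cdot)\|_\infty\big)(t),\qquad \|v(t)-v(s)\|_{C^1}\le C(t-s)^{1/4}\|H\|_{L^\infty(\Omega\times(0,t))}. \tag{4}$$
The first bound follows from the estimate $\|e^{t\Delta}\|_{L^\infty\to Y}\le Ct^{-3/4}$ for the Dirichlet semigroup [11, §3.1]. The continuity and the second bound follow from the $W^{2,1}_q$ estimate for large $q$ and the parabolic Sobolev embedding [12, Theorem IV.9.1, Lemma II.3.3].

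Applying (4) to $u_j-G$ shows that $u_j(t)$ is bounded in $Y$ and is $1/4$-Hölder in $t$ with values in $C^1(\overline\Omega)$, uniformly in $\sigma_j$.

The difference $w$ has zero initial and boundary values and satisfies
$$\partial_tw-\Delta w=f\Phi,\qquad\Phi=\sigma A_1+A_2w, \tag{5}$$
where
$$A_1=\int_0^1F_\sigma(x,t,\sigma_2+r\sigma,u_1)\,dr,\qquad A_2=\int_0^1F_u(x,t,\sigma_2,u_2+rw)\,dr.$$
Both $A_i$ are bounded and Lipschitz in $x$, uniformly in $t$. By (4), $\|w\|_Y\le CI^{1/4}(|\sigma|+\|w\|_Y)$. The singular Gronwall lemma [13, Lemma 7.1.1] gives
$$\|w(t)\|_Y\le CI^{1/4}|\sigma|(t),\qquad\|\Phi(t)\|_X\le C|\sigma(t)|+CI^{1/4}|\sigma|(t). \tag{6}$$
Here and below we use $I^\alpha I^{\alpha'}|\sigma|=I^{\alpha+\alpha'}|\sigma|\le CI^\alpha|\sigma|$ on $(0,T)$.

Let $\mathcal S=\{|\arg\tau|\le3\pi/4,\ |\tau|\ge\tau_0\}$ with $\tau_0$ large. Write $\mu=\sqrt\tau$, so that $\operatorname{Re}\mu\ge|\mu|/3$ on $\mathcal S$.

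**Lemma 6.** Let $\mathcal R$ be holomorphic near $\mathcal S$ with values in a Banach space, and let $\|\mathcal R(\tau)\|\le C|\tau|^{-\delta}$ with $0<\delta<1$. Then $\mathcal R$ is the Laplace transform of a function $R$ with $\|R(t)\|\le Ct^{\delta-1}e^{2\tau_0t}$.

*Proof.* Put $R(t)=\frac1{2\pi i}\int e^{t\tau}\mathcal R(\tau)\,d\tau$, integrating upwards along the rays $\tau=2\tau_0+re^{\pm3\pi i/4}$, $r\ge0$. These lie in $\mathcal S$ and satisfy $|\tau|\ge r/\sqrt2$, which gives the bound. Fubini's theorem and Cauchy's formula give $\hat R=\mathcal R$ for $\operatorname{Re}\tau>2\tau_0$. ∎

If $d>0$, then $|\hat k(\tau)|\le Ce^{-d\sqrt{|\tau|}/2}$ for $\operatorname{Re}\tau\ge1$. Invert on the line $\operatorname{Re}\tau=\gamma$ and use $|\tau|^je^{-d\sqrt{|\tau|}/8}\le C^j(j!)^2$. This shows that $k$, extended by zero to $t\le0$, is smooth, and that
$$|k^{(j)}(t)|\le C^{j+1}(j!)^2e^{\gamma t-d\sqrt\gamma/4}\qquad(j\ge0,\ \gamma\ge1). \tag{7}$$

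## 3. The flux of the resolvent

For $H\in L^\infty(\Omega)$ and $\tau\in\mathcal S$, let $v$ solve $(\tau-\Delta)v=H$ with $v|_{\partial\Omega}=0$. Then $v\in W^{2,q}(\Omega)$ for all $q<\infty$, and
$$\mathcal N(\tau)H:=-\partial_\nu v(x_0)$$
defines a holomorphic family of functionals on $L^\infty(\Omega)$.

Let $E$ be the decaying fundamental solution of $\mu^2-\Delta$ in $\mathbb R^n$. For $x\in\partial\Omega$ and $r=|x-y|$ put
$$P(x,y)=-2\partial_{\nu(x)}E(x-y)=2\mu^{n-1}\Lambda(\mu r)\frac{(x-y)\cdot\nu(x)}r.$$
Here $\Lambda(z)=(2\pi)^{-n/2}z^{1-n/2}K_{n/2}(z)$, and $K_{n/2}$ is the modified Bessel function.

The function $\Lambda$ is positive for $z>0$. In the sector $|\arg z|\le3\pi/8$ it is $O(|z|^{1-n})$ at $0$, and it equals $c\,z^{(1-n)/2}e^{-z}(1+O(1/|z|))$ at infinity. Hence
$$|P(x,y)|\le Cr^{1-n}(1+|\mu|r)^{(n-1)/2}e^{-r\operatorname{Re}\mu}\,\frac{|(x-y)\cdot\nu(x)|}{r}. \tag{8}$$
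For $0<b<1$ define
$$\phi_H(x)=\int_\Omega P(x,y)H(y)\,dy,\qquad[\phi]_b=\sup_{x\in\partial\Omega}e^{-b|x-x_0|\operatorname{Re}\mu}|\phi(x)|.$$

**Lemma 7.** For each $b\in(0,1)$ there are $\tau_0$ and $C$, independent of $x_0$, such that on $\mathcal S$
$$|\mathcal N(\tau)H-\phi_H(x_0)|\le C|\mu|^{-1}[\phi_H]_b, \tag{9}$$
$$|\mathcal N(\tau)H|+[\phi_H]_b\le C|\mu|^{-1}\big\|e^{-b|\cdot-x_0|\operatorname{Re}\mu}H\big\|_\infty. \tag{10}$$

*Proof.* Let $\phi=-\partial_\nu v\in C(\partial\Omega)$. By Green's formula, the zero extension of $v$ equals $E*H-\int_{\partial\Omega}E(\cdot-y)\phi(y)\,dS_y$. Its exterior normal derivative vanishes. The classical jump relation for the single layer potential therefore gives
$$\phi=\phi_H-\mathcal K\phi,\qquad\mathcal K\phi(x)=\int_{\partial\Omega}P(x,y)\phi(y)\,dS_y.$$
For $x,y\in\partial\Omega$ we have $|(x-y)\cdot\nu(x)|\le Cr^2$. By (8) and the triangle inequality,
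$$[\mathcal K\phi]_b\le C[\phi]_b\sup_x\int_{\partial\Omega}r^{2-n}(1+|\mu|r)^{(n-1)/2}e^{-(1-b)r\operatorname{Re}\mu}\,dS_y\le C|\mu|^{-1}[\phi]_b.$$
For large $\tau_0$ this gives $[\phi]_b\le2[\phi_H]_b$, and (9) follows.

For (10), use $|x-x_0|\ge|y-x_0|-r$ together with $\int_\Omega|P(x,y)|e^{br\operatorname{Re}\mu}dy\le C|\mu|^{-1}$, which follows from (8). ∎

**Lemma 8.** (i) If $|H(y)|\le|y-x_0|^\alpha$ with $\alpha\ge0$, then $|\mathcal N(\tau)H|\le C|\mu|^{-1-\alpha}$, uniformly in $x_0$.

(ii) If $H(x_0+r\omega)=r^\kappa a(\omega)$ with $a$ bounded, then
$$\mathcal N(\tau)H=c_\kappa\mu^{-1-\kappa}\int_{\omega\cdot\nu(x_0)<0}a(\omega)|\omega\cdot\nu(x_0)|\,d\omega+O(|\mu|^{-2-\kappa}\|a\|_\infty),$$
where $c_\kappa=2\int_0^\infty\Lambda(r)r^{n-1+\kappa}dr>0$.

*Proof.* Part (i) is (10) with $b=1/2$.

In (ii), (9) and (10) allow us to replace $\mathcal N(\tau)H$ by $\phi_H(x_0)$, within the stated error. Let $\Pi$ be the half-space $\{(y-x_0)\cdot\nu(x_0)<0\}$. On the symmetric difference of $\Omega$ and $\Pi$ we have $|(y-x_0)\cdot\nu(x_0)|\le C|y-x_0|^2$. By (8), replacing $\Omega$ by $\Pi$ in the integral therefore costs $O(|\mu|^{-2-\kappa}\|a\|_\infty)$. The integral over $\Pi$ equals the main term, by scaling for real $\mu$ and then by analytic continuation. ∎

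From now on $\delta=\theta/8$.

**Proposition 9.** Under (B) or (I) there is a real $c_*\ne0$ such that, for $\tau\in\mathcal S$ and $\Psi\in X$,
$$\mathcal N(\tau)(f\Psi)=\hat k(\tau)\big(c_*\Psi(y_0)+\mathcal R(\tau)\Psi\big),\qquad\|\mathcal R(\tau)\|_{X^*}\le C|\tau|^{-\delta},$$
with $\mathcal R$ holomorphic.

*Proof.* The identity defines $\mathcal R$, so only the bound needs proof. Let $\|\Psi\|_X\le1$.

Under (B), $f\Psi=\Psi(x_0)r^\kappa a(\omega)+O(r^{\kappa+\theta/2})$, and Lemma 8 gives the claim.

Now assume (I).

*Step 1: geometry.* There are $b<1$ and a closed ball $U\subset\Omega$ centred at $y_0$ such that
$$|x-y|+b|x-x_0|\ge|x_0-y|\qquad(x\in\partial\Omega,\ y\in U). \tag{11}$$
Otherwise there are $y_j\to y_0$ and $x_j\in\partial\Omega\setminus\{x_0\}$ with $x_j\to x$ and
$$\frac{|x_0-y_j|-|x_j-y_j|}{|x_j-x_0|}\to1.$$
If $x\ne x_0$, equality holds in the triangle inequality. Then $x\in[y_0,x_0)\subset\Omega$, which is false. If $x=x_0$, a subsequence of $(x_0-x_j)/|x_0-x_j|$ converges to a unit tangent vector $\xi$ with $\xi\cdot(x_0-y_0)=d$. Then $x_0-y_0$ is tangent to $\partial\Omega$, which is also false.

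*Step 2: the far part.* On $\operatorname{supp}f\setminus U$ we have $|y-x_0|\ge d'>d$. Apply (10) with some $b'\in(d/d',1)$. The contribution of $f\Psi\mathbf 1_{\Omega\setminus U}$ is $O(e^{-b'd'\operatorname{Re}\mu})$, which is exponentially smaller than $|\hat k(\tau)|$.

*Step 3: the near part.* Let $H=f\Psi\mathbf 1_U$ and $s(y)=|y-x_0|-d$. Write $e^{-\mu s(y)}=\mu\int_{s(y)}^\infty e^{-\mu s}ds$ and apply Fubini's theorem. The volume conditions in (I) give
$$\int_Ue^{-\mu s(y)}f\,dy=c_f\Gamma(\ell+1)\mu^{-\ell}+O(|\mu|^{-\ell-\theta}), \tag{12}$$
$$\int_Ue^{-s(y)\operatorname{Re}\mu}s(y)^\alpha|f|\,dy\le C|\mu|^{-\ell-\alpha}\qquad(0\le\alpha\le1). \tag{13}$$
Since $U$ has positive distance from $\partial\Omega$, estimates (8), (11) and (13) yield
$$[\phi_H]_b\le C|\mu|^{(n-1)/2}\int_Ue^{-|x_0-y|\operatorname{Re}\mu}|f|\,dy\le C|\hat k(\tau)|.$$
By (9), $\mathcal N(\tau)H=\phi_H(x_0)+O(|\mu|^{-1}|\hat k(\tau)|)$.

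Uniformly for $y\in U$,
$$P(x_0,y)=\mu^{(n-1)/2}e^{-\mu|x_0-y|}\big(P_0(y)+O(|\mu|^{-1})\big),$$
where $P_0$ is smooth and $P_0(y_0)>0$. On $U\cap\operatorname{supp}f$ we have $|y-y_0|\le Cs(y)^\theta$, so
$$P_0(y)\Psi(y)=P_0(y_0)\Psi(y_0)+O(s(y)^{\theta/2}).$$
Now (12) and (13) give
$$\phi_H(x_0)=\hat k(\tau)\big(c_f\Gamma(\ell+1)P_0(y_0)\Psi(y_0)+O(|\mu|^{-\theta/2})\big).\qquad∎$$

## 4. Proofs of Theorem 1 and Corollary 2

*Proof of Theorem 1.* Extend $\Phi$ by zero for $t>T$, and continue $w$ as the solution of $\partial_tw-\Delta w=f\Phi$ with zero boundary values. For large $\operatorname{Re}\tau$, the Laplace transform gives $\hat m=\mathcal N(\tau)(f\hat\Phi)$. By Proposition 9 and Lemma 6,
$$m=k*\psi,\qquad\psi(t)=c_*\Phi(y_0,t)+\int_0^tR(r)\Phi(t-r)\,dr, \tag{14}$$
where $\|R(r)\|_{X^*}\le Cr^{\delta-1}$ on $(0,T)$. Thus $\mathcal Dm=\psi$. By (5) and (6),
$$|\psi(t)-c_*A_1(y_0,t)\sigma(t)|\le CI^\delta|\sigma|(t)\quad\text{for a.e. }t.$$
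Young's inequality gives the second inequality in (3).

Under (N), the integrand defining $A_1(y_0,t)$ has constant sign, so $|A_1(y_0,t)|\ge c_0$. Hence $|\sigma|\le C|\psi|+CI^\delta|\sigma|$. In the norm $\|e^{-\lambda\,\cdot}\varphi\|_{L^p(0,t)}$, the operator $I^\delta$ has norm at most $\lambda^{-\delta}$. For a large fixed $\lambda$ the last term is absorbed, and the first inequality follows. ∎

Fix $\chi\in C_c^\infty(0,1)$ with $\chi\ge0$ and $\max\chi=1$. For small $c>0$ and $0<\rho<T$, the pair
$$\sigma_1(t)=c\rho\,\chi\big((t-T+\rho)/\rho\big),\qquad\sigma_2=0 \tag{15}$$
lies in the ball of radius $M$ of $C^1[0,T]$.

*Proof of Corollary 2.* Suppose $\kappa<\infty$, and choose $x_0$ with $\partial_\nu^\kappa f(x_0)\ne0$. Near $\partial\Omega$, $f$ is a smooth multiple of $\operatorname{dist}(\cdot,\partial\Omega)^\kappa$. So (B) holds with $a$ a nonzero multiple of $(-\omega\cdot\nu(x_0))^\kappa$. Condition (N) holds because $g\neq0$. Theorem 1 gives the estimate for $s=\beta$. For $s>\beta$ use $\partial_t^\beta m=I^{s-\beta}\partial_t^sm$.

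Conversely, let $s<(1+\kappa)/2$. Choose a finite integer $j\le\kappa$ with $s<(1+j)/2$. Then $|f(y)|\le C|y-x_0|^j$ for every $x_0\in\partial\Omega$. By Lemma 8(i), the functional $\Psi\mapsto\tau^s\mathcal N(\tau)(f\Psi)$ has norm $O(|\tau|^{-\delta'})$ for some $\delta'\in(0,1)$, uniformly in $x_0$. Lemma 6 and (6) give $|\partial_t^sm|\le CI^{\delta'}|\sigma|$. For the pair (15) this is at most $C\rho^{\delta'}\|\sigma\|_\infty$, so the estimate fails as $\rho\to0$. ∎

## 5. Proof of Theorem 3

### 5.1. A modulus of continuity

Since the $\sigma_j$ are now Lipschitz, the $A_i$ are $1/4$-Hölder in $t$ in the supremum norm. They are also uniformly Lipschitz in $x$, so by interpolation they are $1/8$-Hölder with values in $X$. From (4), (5) and (6), for $s\le t$,
$$\|\Phi(t)-\Phi(s)\|_X\le C(t-s)+C(t-s)^{1/8}\max_{[0,t]}|\sigma|.$$
Inserting this in (14) gives
$$|\psi(t)-\psi(s)|\le C(t-s)+C(t-s)^\delta\max_{[0,t]}|\sigma|.$$
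Also $\max_{[0,t]}|\sigma|\le\max_{[0,s]}|\sigma|+2M(t-s)$. Using (3), we obtain for all $s,t\in[0,T]$, in either order,
$$|\psi(s)-\psi(t)|\le C|s-t|+C|s-t|^\delta\max_{[0,t]}|\psi|. \tag{16}$$

### 5.2. Part (a)

Let $S=\max_{[0,T]}|\psi|$. We have $S\le C$, and we may assume $S>0$. By (16) there is an interval $[t_2,t_2+\rho]\subset[0,T]$, with $\rho=cS$, on which $\psi$ has one sign and $|\psi|\ge S/2$.

For an integer $j>\beta$ put
$$\zeta(t)=\frac{(-1)^j}{\Gamma(j-\beta)}\int_t^\infty(s-t)^{j-\beta-1}\chi^{(j)}(s)\,ds.$$
This function is smooth and vanishes for $t\ge1$. Integration by parts shows that it is $O(|t|^{-1-\beta})$ at $-\infty$, so $\zeta\in L^1(\mathbb R)$. Since $k(t)=t^{\beta-1}/\Gamma(\beta)$, we have $\int_s^\infty k(t-s)\zeta(t)\,dt=\chi(s)$. Therefore
$$cS\rho\le\Big|\int_0^T\psi(s)\chi\Big(\frac{s-t_2}\rho\Big)ds\Big|=\rho^{-\beta}\Big|\int_0^Tm(t)\zeta\Big(\frac{t-t_2}\rho\Big)dt\Big|\le C\rho^{1-\beta}\varepsilon.$$
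So $S^{1+\beta}\le C\varepsilon$. As $1+\beta=(3+\kappa)/2$, (3) gives (a).

### 5.3. Part (b)

Extend $\psi$ by zero outside $[0,T]$ and put $\tilde m=k*\psi$ on $\mathbb R$. Then $\tilde m=0$ for $t<0$ and $\tilde m=m$ on $[0,T]$. By (7), $|\tilde m(t)|\le Ce^t$.

Take a real Schwartz function $\eta$ with $\int\eta=1$ whose Fourier transform is supported in $[-1,1]$. For large $N$ put
$$\eta_N(t)=N^2\eta(N^2t)e^{-N^3t^2}.$$
Writing $\eta$ as a Fourier integral, we see that the two-sided Laplace transform of $\eta_N$ satisfies
$$|\hat\eta_N(\gamma+i\omega)|\le Ce^{\gamma^2/(4N^3)}\int_{|\xi|\le N^2}e^{-(\omega-\xi)^2/(4N^3)}d\xi.$$
Define
$$q_N(t)=\frac1{2\pi i}\int_{\operatorname{Re}\tau=\gamma}e^{t\tau}\frac{\hat\eta_N(\tau)}{\hat k(\tau)}\,d\tau.$$
By Cauchy's theorem this does not depend on $\gamma\ge1$.

With $d_1=d+1$ we have $|1/\hat k(\tau)|\le Ce^{d_1\sqrt{|\tau|}}$. For $|\xi|\le N^2$ we also have $\sqrt{|\tau|}\le\sqrt\gamma+N+\sqrt{|\omega-\xi|}$. The substitution $\omega-\xi=N^2z$ turns the remaining exponent into $N(d_1\sqrt{|z|}-z^2/4)$. Hence, for a constant $C_1$,
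$$|q_N(t)|\le C\exp\Big(\gamma t+\frac{\gamma^2}{4N^3}+d_1\sqrt\gamma+C_1N\Big).$$
We use two values of $\gamma$.

- With $\gamma=1$ we get $|q_N(t)|\le Ce^{C_1N}$ for $t\le T$.
- Fix $\alpha\ge1$ with $\alpha^2\ge d_1\sqrt{2\alpha}+C_1+1$. With $\gamma=2\alpha N^2$ we get $|q_N(t)|\le Ce^{-N}e^{2(t+\alpha/N)}$ for $t\le-\alpha/N$.

Comparing Laplace transforms on $\operatorname{Re}\tau=2$ shows that $\eta_N*\psi=q_N*\tilde m$. We may assume $\varepsilon>0$, and we choose $N=|\log\varepsilon|/(C_1+1)$. Splitting $\int q_N(t-s)\tilde m(s)\,ds$ at $s=T$ gives
$$|\eta_N*\psi(t)|\le Ce^{C_1N}\varepsilon+Ce^{-N}\le Ce^{-N}\qquad(0\le t\le T-\alpha/N). \tag{17}$$

Let $S=\max_{[0,T-\alpha/N]}|\psi|$, attained at $t_1$. Fix $K$ with $\int_{|z|\ge K}|\eta|\le1/4$, and put $t=\max(t_1,K/N^2)$. For large $N$, (17) applies at $t$, and $t$ has distance at least $K/N^2$ from $\mathbb R\setminus[0,T]$.

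We bound $|\psi(s)-\psi(t_1)|$ by (16) for $s\in[0,T]$, and by $S$ otherwise. Since $|\eta_N(z)|\le N^2|\eta(N^2z)|$, this gives
$$\Big|\eta_N*\psi(t)-\psi(t_1)\int\eta_N\Big|\le CN^{-2}+CSN^{-2\delta}+S/4.$$
As $\int\eta_N\to1$, (17) yields $S\le CN^{-2}$ for large $N$. By (3),
$$\|\sigma\|_{L^\infty(0,T-\alpha/N)}\le CN^{-2}.$$
This proves the estimate on $(0,T')$ when $\alpha/N\le T-T'$. In the other case $N$ is bounded and that estimate is trivial. The Lipschitz bound on $\sigma$ then gives $\|\sigma\|_{L^\infty(0,T)}\le C/N$.

### 5.4. Part (c)

For the pair (15) we have $\|\sigma\|_\infty=c\rho$. By (3), $\psi=0$ on $(0,T-\rho)$ and $|\psi|\le C\rho$. Hence $\varepsilon\le C\rho\int_0^\rho|k|$.

Under (B) this gives $\varepsilon\le C\rho^{1+\beta}$. Under (I), (7) with $\gamma=(d/(8\rho))^2$ gives $\varepsilon\le Ce^{-d^2/(64\rho)}$ for small $\rho$. So both rates on $(0,T)$ are optimal.

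For the rate on $(0,T')$, let $J=LN^2$, where $L$ and $N$ are positive integers. Take rescaled translates $\chi_0,\dots,\chi_J$ of $\chi$, supported in disjoint subintervals of $(0,T')$ of length $T'/(J+1)$. For $z\in\mathbb R^{J+1}$ with $\max_i|z_i|=1$, put
$$\sigma_z=\frac cJ\sum_iz_i\chi_i.$$
For small $c$, independent of $J$, these functions lie in the ball of radius $M$ of $C^1[0,T]$.

Consider the map sending $z$ to the values of the corresponding flux at $x_0$ at the times $iT/J$, $1\le i\le J$. It is continuous by (6). By the Borsuk–Ulam theorem it takes the same value at some $z$ and $-z$. For the pair $\sigma_1=\sigma_z$, $\sigma_2=-\sigma_z$, the function $m$ then vanishes at all these times.

By (7) and (14), $\|m^{(N)}\|_\infty\le C_2^{N+1}(N!)^2$, with $C_2$ independent of $L$ and $N$. Every $t\in[0,T]$ lies in an interval of length $T/(LN)$ that contains $N$ zeros of $m$. The Lagrange interpolation remainder gives
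$$\varepsilon\le\frac{\|m^{(N)}\|_\infty}{N!}\Big(\frac T{LN}\Big)^N\le C_2\Big(\frac{C_2T}L\Big)^N.$$
Fix $L\ge eC_2T$. Then $\varepsilon\le C_2e^{-N}$, while
$$\|\sigma\|_{L^\infty(0,T')}=\frac{2c}{LN^2}\ge c'|\log\varepsilon|^{-2}$$
for large $N$. ∎

## 6. Proof of Theorem 4

**Step 1: positivity.** Let $\underline u$ solve $\partial_t\underline u-\Delta\underline u+M\|f\|_\infty\underline u=0$ with data $g,h$. Since $g,h\ge0$ and $h\not\equiv0$, the maximum principle gives $u_1\ge\underline u>0$ in $\Omega\times(0,T]$. The two functions agree on $\Sigma$, so $-\partial_\nu u_1\ge-\partial_\nu\underline u$ there.

Put
$$g_0(t)=g(x_0,t),\qquad g_1(t)=-\partial_\nu u_1(x_0,t)-\frac{\partial_\nu f(x_0)}{f(x_0)}g_0(t).$$
The continuous function $-\partial_\nu\underline u(x_0,\cdot)$ is positive at every zero of $g_0$. This follows from Hopf's lemma for $t>0$, and from the hypothesis on $h$ for $t=0$. By compactness there is $c_1>0$, independent of $\sigma_1$, such that for all large $\lambda$
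$$\sqrt\lambda\,g_0+g_1\ge c_1\quad\text{on }[0,T]. \tag{18}$$

**Step 2: a two-term expansion.** Consider the hyperplane parallel to the tangent plane at $x_0$, at depth $z>0$. The integral of $E(x_0-\cdot)$ over it is $e^{-\mu z}/(2\mu)$, so that of $P(x_0,\cdot)$ is $e^{-\mu z}$. This and tangential symmetry evaluate the half-space integral in Lemma 8(ii):
$$\mathcal N(\tau)1=\mu^{-1}+O(|\mu|^{-2}),\qquad \mathcal N(\tau)\big(\xi\cdot(y-x_0)\big)=-\mu^{-2}\xi\cdot\nu(x_0)+O(|\xi||\mu|^{-3}).$$
For $H\in Y$, Taylor's formula and Lemma 8(i) give
$$\mathcal N(\tau)H=H(x_0)\,\mathcal N(\tau)1-\tau^{-1}\partial_\nu H(x_0)+O(|\tau|^{-5/4}\|H\|_Y).$$
Multiply this by $(\mu\,\mathcal N(\tau)1)^{-1}=1+O(|\tau|^{-1/2})$. Apply the result to the Laplace transform of
$$H(t)=f\Phi(t)=-f(\sigma u_1+\sigma_2w).$$
By Lemma 6,
$$m+R_0*m=I^{1/2}H(x_0,\cdot)+I^1\big(-\partial_\nu H(x_0,\cdot)+R_1*H\big),$$
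with $|R_0(t)|\le Ct^{-1/2}$ and $\|R_1(t)\|_{Y^*}\le Ct^{-3/4}$.

We may assume that $m$ is Lipschitz; note that $m(0)=0$. Put $\varphi=g_0\sigma$. Differentiating, dividing by $-f(x_0)$ and using (6), we find
$$\big|(I^{1/2}\varphi)'+g_1\sigma\big|\le C\|m'\|_\infty+CI^{1/4}|\sigma|\quad\text{a.e.} \tag{19}$$
Since $(I^{1/2}\varphi)'=\varphi(0)/\sqrt{\pi t}+I^{1/2}\varphi'$, this forces $\varphi(0)=0$. Both sides of (19) are then continuous, so it holds on all of $[0,T]$.

**Step 3: a maximum argument.** For $t<0$, extend $\sigma$ and $\varphi$ by zero, and $g_0$ by $g_0(0)$. Let $e^{-\lambda t}|\sigma(t)|$ attain its maximum over $[0,T]$ at $t_1$. By the symmetry of (19) we may assume $\sigma(t_1)>0$. Then $\sigma(t_1-s)\le e^{-\lambda s}\sigma(t_1)$ for $s>0$. Since $g_0$ is nonnegative and Lipschitz, Marchaud's formula gives
$$\begin{aligned}I^{1/2}\varphi'(t_1)&=\frac1{2\sqrt\pi}\int_0^\infty\frac{\varphi(t_1)-\varphi(t_1-s)}{s^{3/2}}\,ds\\&\ge\frac{\sigma(t_1)}{2\sqrt\pi}\int_0^\infty\frac{g_0(t_1)-e^{-\lambda s}g_0(t_1-s)}{s^{3/2}}\,ds\ \ge\ \sigma(t_1)\big(\sqrt\lambda\,g_0(t_1)-C\lambda^{-1/2}\big).\end{aligned}$$
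Also $I^{1/4}|\sigma|(t_1)\le\lambda^{-1/4}\sigma(t_1)$. So (18) and (19) imply
$$(c_1-C\lambda^{-1/4})\,\sigma(t_1)\le C\|m'\|_\infty.$$
Fix $\lambda$ large and use $\|\sigma\|_\infty\le e^{\lambda T}\sigma(t_1)$. ∎

## 7. Proof of Proposition 5

Let $\mathbf n$ be the outer unit normal of $D$. We first find $y_0\in\partial D$ and $x_0=y_0+d\,\mathbf n(y_0)\in\partial\Omega$ such that:

1. $\overline D$ lies in the half-space $\{(y-y_0)\cdot\mathbf n(y_0)\le0\}$;
2. $[y_0,x_0)\subset\Omega$, and this segment is transversal to $\partial\Omega$ at $x_0$.

If $\Omega$ and $D$ are convex, take any $x_0$ and let $y_0$ be its projection onto $\overline D$.

In general, let $y_*$ be a point of $\overline D$ farthest from the origin. Near $y_*$ the boundary $\partial D$ has definite second fundamental form. The rest of $\overline D$ has positive distance from the tangent plane at $y_*$. So property 1 holds for all $y_0$ in a neighbourhood $O\subset\partial D$ of $y_*$, and $(y,s)\mapsto y+s\mathbf n(y)$ is a $C^1$ diffeomorphism of $O\times(0,\infty)$ onto an open set $W$.

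Projection along these rays is a $C^1$ map $W\cap\partial\Omega\to O$ between manifolds of equal dimension. Its critical points are the points where a ray is tangent to $\partial\Omega$. By Sard's theorem, some ray meets $\partial\Omega$ only transversally. Let $y_0$ be its base point and $x_0$ its first point on $\partial\Omega$. Then property 2 holds as well.

Property 1 gives $|y-x_0|^2\ge d^2+|y-y_0|^2$ on $\overline D$. This yields the support condition in (I) with $\theta=1/2$.

Near $y_0$ use boundary normal coordinates $(z',z_n)$, where $z_n>0$ is the distance to $\partial D$ inside $D$. Then
$$|y-x_0|-d=z_n+q(z')+O(|z'|^3+z_n|z|),\qquad f\,dy=(c_2+O(|z|))\,z_n^\kappa\,dz,$$
where $q$ is a positive definite quadratic form and $c_2\ne0$. For small $s$, the set $D\cap B(x_0,d+s)$ therefore lies between the two sets
$$\{z_n>0,\ z_n+q(z')<s\mp Cs^{3/2}\}.$$
Scaling $z'$ by $s^{1/2}$ and $z_n$ by $s$ gives both volume conditions, with $\theta=1/2$ and $\ell=\kappa+1+(n-1)/2$. Hence $\beta=(1+\kappa)/2$. ∎
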